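\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\textsc{Possible President}}
\newcommand{\CSP}{\textsc{Binary CSP}}
\newcommand{\SAT}{\textsc{Restricted SAT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\W}{\mathsf{W}[1]}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\ora}[1]{\overrightarrow{#1}}
\newcommand{\ola}[1]{\overleftarrow{#1}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\title{Candidate nomination with few parties:\\ a dichotomy for Copeland and all pairwise scoring rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

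\begin{document}
\maketitle

\begin{abstract}
In the \PP{} problem, each of $t$ parties sends one of its members to an election, and we ask whether the nominees can be chosen so that a given party wins. Schlotter and Cechl\'arov\'a determined the numbers of voters for which this problem is $\NP$-complete under Copeland$^\alpha$, and asked whether it is fixed-parameter tractable in~$t$ for two or three voters. We show that it is $\W$-complete in every one of their $\NP$-complete cases. More generally, we classify all rules for $n$ voters that award a candidate $g(i)$ points for each pairwise contest in which $i$ voters support it, where $g$ is non-decreasing. If $g(1)=g(n)$, the problem is polynomial-time solvable. Otherwise it is $\NP$-complete for parties of size two and $\W$-complete in~$t$, and it admits the same running-time exponents, up to constant factors, as binary constraint satisfaction with $t$ constraints. For Maximin, we improve the dependence on~$t$ from $t^t$ to~$2^t$, and show that $2^{o(t)}$ is impossible for any $n\ge4$ unless $\FPT=\W$.
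\end{abstract}

\section{Introduction}

Before an election takes place, each party has to settle on the person who will represent it. The prospects of a nominee depend on whom the other parties put forward, so a party may first want to know whether it has any chance at all. This is the \PP{} problem of Faliszewski et al.~\cite{FGLLM}: given the voters' rankings of all potential candidates, can one member of each party be selected so that a distinguished party wins?

The number~$t$ of parties is usually much smaller than the number~$m$ of potential candidates. If no party has more than $\sigma$ members, then exhaustive search inspects at most $\sigma^t$ elections. We study when $t$ can be removed from the exponent of~$\sigma$, for voting rules based on pairwise contests, and how the answer depends on the number~$n$ of voters.

\head{Related Work.}
The problem was first studied for Plurality~\cite{FGLLM,Misra}. Cechl\'arov\'a et al.~\cite{CLTHH} proved it $\NP$-hard for several other rules. Schlotter et al.~\cite{SCT} gave a parameterized analysis for Borda and further positional rules, which includes hardness for constant numbers of voters.

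The closest work is that of Schlotter and Cechl\'arov\'a~\cite{SC}. Their main theorem states that \PP{} for Copeland$^\alpha$ is $\NP$-complete, even for $\sigma=2$, if $n\ge3$ or if $n=2$ and $\alpha<1$, and is polynomial-time solvable if $n=2$ and $\alpha=1$. They proved $\W$-hardness in~$t$ for $n\ge4$ and left the cases $n=2$ and $n=3$ open. For Maximin they proved polynomial-time solvability for $n\le3$ and $\NP$-completeness for $n\ge4$, and gave an algorithm running in $O(t^tn^2m^3)$ time.

Later work deals with \textsc{Necessary President}~\cite{CS} and with the Schulze rule~\cite{CRSS}. For Schulze with three voters, in the nonunique-winner model, \PP{} is $\NP$-complete but fixed-parameter tractable in~$t$.

\head{Our contribution.}
We settle both open cases, and extend the dichotomy from Copeland$^\alpha$ to a whole class of rules. Let $N(a,b)$ be the number of voters who prefer $a$ to~$b$. A non-decreasing function $g\colon\{0,\dots,n\}\to\mathbb{Q}$ defines the \emph{pairwise scoring rule}~$\R_g$, whose winners are the candidates~$a$ maximizing $\sum_{b\ne a}g(N(a,b))$. Table~\ref{tab} compares our results with those of~\cite{SC}.

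\begin{table}[t]
\centering
\begin{tabular}{llll}
rule & voters & known from~\cite{SC} & this paper\\ \hline
Copeland$^\alpha$, $\alpha<1$ & $n=2$ & open & $\W$-complete\\
Copeland$^\alpha$ & $n=3$ & open & $\W$-complete\\
Copeland$^\alpha$ & $n\ge4$ & $\W$-hard, in $\mathsf{XP}$ & $\W$-complete\\ \hline
any $\R_g$ with $g(1)<g(n)$ & $n\ge2$ & -- & $\W$-complete\\
any $\R_g$ with $g(1)=g(n)$ & $n\ge1$ & -- & in $\mathsf{P}$\\ \hline
Maximin & $n\ge4$ & $t^t$ & $2^t$; not $2^{o(t)}$ unless $\FPT=\W$
\end{tabular}
\caption{\PP{} with parameter~$t$. Running times omit polynomial factors.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
Fix $n\ge1$ and a non-decreasing function $g\colon\{0,\dots,n\}\to\mathbb{Q}$, and consider \PP{} for~$\R_g$ with $n$ voters. If $g(1)=g(n)$, then the problem is polynomial-time solvable. If $g(1)<g(n)$, then the following hold.
\begin{itemize}
\item[(a)] It is $\NP$-complete, even for $\sigma=2$.
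\item[(b)] It is $\W$-complete when parameterized by~$t$.
\item[(c)] Let $\eta\colon\mathbb{N}\to[1,\infty)$ be non-decreasing with $\eta(2k)=O(\eta(k))$. The problem can be solved in time $f(t)\,m^{O(\eta(t))}$ for some computable~$f$ if and only if \CSP{} instances~$I$ with $k$ constraints can be solved in time $f'(k)\,|I|^{O(\eta(k))}$ for some computable~$f'$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
For fixed $n$ and rational $\alpha\in[0,1]$, \PP{} for Copeland$^\alpha$ is $\W$-complete in~$t$ if $n\ge3$, or if $n=2$ and $\alpha<1$. In all other cases it is polynomial-time solvable. For Borda it is $\W$-complete for every fixed $n\ge2$.
\end{corollary}

Part~(c) needs no complexity assumption. It shows that all hard cases admit the same exponents up to constant factors. In this sense, Copeland with two voters is already as hard as Copeland with any fixed number of voters.

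Maximin takes the minimum of the pairwise results instead of a sum. For this rule we determine the optimal dependence on~$t$ up to a constant factor in the exponent.

\begin{theorem}\label{thm:maximin}
\PP{} for Maximin can be solved in time $2^t(m+n)^{O(1)}$ and polynomial space. For every fixed $n\ge4$, it cannot be solved in time $2^{o(t)}m^{O(1)}$ unless $\FPT=\W$.
\end{theorem}

In view of the recently announced subexponential algorithms for satisfiability (see the account in~\cite{KKN}), we make no use of the Exponential Time Hypothesis.

\head{Techniques.}
With two voters the defeat relation is transitive, which restricts the gadgets one can build. We use groups of identical parties of increasing sizes, and force them to agree by a cycle of inequalities. With three voters we avoid unanimous pairs, so that every pairwise scoring rule under consideration becomes Borda. A graph labelling with distinct edge sums then lets us adjust the score of each party separately, using only linearly many dummies.

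Fixing a value by enclosing it between two guards, and describing a linear order by constraints on consecutive elements, are ideas from permutation pattern matching; see Berendsohn et al.~\cite{BKM}. Other borrowed ideas are credited where they are used. Results marked~($\star$) are proved in the appendix.

\section{Preliminaries}

We write $[i]=\{1,\dots,i\}$ and refer to~\cite{book} for parameterized complexity. As usual in that area, $o(t)$ means at most $t/\iota(t)$ for some computable, non-decreasing and unbounded function $\iota>0$.

\head{Elections.}
An election consists of $m$ candidates and $n$ voters, each with a strict ranking of the candidates. We list rankings from best to worst. For a set~$A$, the list $\ora{A}$ follows a fixed order and $\ola{A}$ is its reverse; we omit the arrow when the order is immaterial. The candidates are partitioned into $t$ nonempty \emph{parties}. Choosing one \emph{nominee} from each party and deleting all other candidates gives a \emph{reduced election}. A \emph{dummy} is a candidate that forms a party by itself.

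\begin{center}
\fbox{\parbox{0.93\textwidth}{
Problem \PP{} for a voting rule~$\R$:\\
{\bf Input:} An election, a partition of its candidates into parties, and a party~$P^\star$.\\
{\bf Question:} Is the nominee of $P^\star$ the unique $\R$-winner of some reduced election?}}
\end{center}
In all our reductions, $P^\star=\{p\}$ is a singleton.

\head{Voting rules.}
Candidate $a$ \emph{defeats}~$b$ if $N(a,b)>n/2$, and the two are \emph{tied} if $N(a,b)=n/2$. They form a \emph{unanimous pair} if $N(a,b)\in\{0,n\}$. Copeland$^\alpha$ is the rule $\R_g$ in which $g(i)$ equals $0$, $\alpha$, or~$1$ according as $i<n/2$, $i=n/2$, or $i>n/2$. Borda is given by $g(i)=i$. Thus Corollary~\ref{cor} is a special case of Theorem~\ref{thm:main}. We take $g$ to be rational only so that winners can be computed; the reductions do not need this. The Maximin winners are the candidates~$a$ maximizing $\min_{b\ne a}N(a,b)$.

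\head{Two hard problems.}
An instance of \CSP{} has variables~$x$ with explicitly given domains $\Dom(x)$. Each constraint lists the allowed pairs of values for two distinct variables, and we ask for an assignment satisfying all constraints. The problem contains \textsc{Multicolored Clique}, so it is $\W$-hard in the number of constraints.

We call an instance \emph{normal} if its domains have the form~$[d]$ with $d\ge1$, its constraints form a simple bipartite graph $(X_1\uplus X_2,E)$ of maximum degree at most~$4$, and each constraint $e=xy$ with $x\in X_1$ has the form $f_e(x)=y$ for a function $f_e\colon\Dom(x)\to\Dom(y)$.

\begin{lemma}[$\star$]\label{lem:normal}
A \CSP{} instance with $k\ge1$ constraints can be turned in polynomial time into an equivalent normal instance with at most $3k$ variables.
\end{lemma}

Satisfiability is $\NP$-complete for formulas in which every clause has two or three literals, on distinct variables, and every variable occurs at most three times~\cite{Tovey}. After eliminating pure literals and negating variables as needed, each variable has exactly one negative occurrence and one or two positive ones. We call this problem \SAT.

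Our reductions from \SAT{} have a party $\{o^+,o^-\}$ for every occurrence~$o$, and we call $o$ \emph{marked} if $o^+$ is nominated. A marking is \emph{good} if every clause has a marked occurrence and no two opposite occurrences of a variable are both marked. A good marking exists if and only if the formula is satisfiable.

\head{Bilevel digraphs.}
A digraph is \emph{bilevel} if its arc set is $\bigcup_{i\in[s]}A_i\times B_i$ for pairwise disjoint sets $A_1,B_1,\dots,A_s,B_s$. The following observation goes back to Erd\H{o}s and Moser~\cite{EM}; see~\cite{Bach} for its use in hardness proofs.

\begin{observation}\label{obs:bilevel}
For every bilevel digraph there are two rankings of its vertices such that both prefer $a$ to~$b$ if and only if $(a,b)$ is an arc.
\end{observation}
\begin{proof}
Let $J$ be the set of remaining vertices. Take the rankings $\ora{A_1},\ora{B_1},\dots,\ora{A_s},\ora{B_s},\ora{J}$ and $\ola{J},\ola{A_s},\ola{B_s},\dots,\ola{A_1},\ola{B_1}$.
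\end{proof}

\section{Copeland$^\alpha$ and other pairwise scoring rules}

We say that $\R_g$ is \emph{hard} if there are polynomial-time reductions to \PP{} for $\R_g$ with $n$ voters
\begin{itemize}
\item from \SAT, producing parties of size at most two, and
\item from normal \CSP{} instances with $k$ variables, producing $O(k)$ parties.
\end{itemize}
Suppose that $g(1)<g(n)$, so $n\ge2$. Put $n^-=\lfloor n/2\rfloor$ and $n^+=\lceil n/2\rceil$. Exactly one of the following holds:
\[
\text{(A) } g(n^-)=g(n^+)<g(n);\qquad
\text{(B) } g(n^-)<g(n^+);\qquad
\text{(C) } g(n^-)=g(n).
\]
Sections~\ref{sec:two}, \ref{sec:three} and~\ref{sec:four} prove hardness in these cases, starting from elections with two, three, and at least four voters, respectively. For Copeland$^\alpha$, case~(A) covers even~$n$ with $\alpha<1$, case~(B) covers odd $n\ge3$, and case~(C) covers even $n\ge4$ with $\alpha=1$. Section~\ref{sec:upper} adds the upper bounds.

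\subsection{Two Voters}\label{sec:two}

We first show that in case~(A) only the number of victories matters.

\begin{lemma}\label{lem:wins}
Assume~(A). In an election with two voters, let $w(c)$ be the number of candidates defeated by~$c$. If we take $n^-$ copies of the first voter and $n^+$ copies of the second, then the $\R_g$-winners are exactly the candidates maximizing~$w$.
\end{lemma}
\begin{proof}
Let $\ell(c)$ be the number of candidates defeating~$c$ in the two-voter election. Up to an additive constant, the score of $c$ is
\[
\bigl(g(n)-g(n^-)\bigr)\,w(c)-\bigl(g(n^-)-g(0)\bigr)\,\ell(c).
\]
The first bracket is positive and the second is nonnegative. If $c'$ defeats~$c$, then both voters prefer $c'$ to~$c$, and so $w(c')>w(c)$. Hence every maximizer~$c$ of~$w$ has $\ell(c)=0$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:two}
In case~(A), the rule $\R_g$ is hard.
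\end{theorem}
\begin{proof}
By Lemma~\ref{lem:wins}, it suffices to construct two-voter instances and ask whether $p$ can defeat strictly more nominees than anyone else does.

\head{Reduction from \SAT.}
Apply Observation~\ref{obs:bilevel} to the following disjoint stars, with arcs directed away from the centers. Candidate~$p$ points to three new dummies. Each clause~$\kappa$ is a dummy that points to the candidates $o^-$ with $o\in\kappa$ and to $3-|\kappa|$ new dummies. For each variable with negative occurrence~$o_0$, candidate $o_0^+$ points to two new dummies and to $o^+$ for each positive occurrence~$o$ of that variable. Then $p$ defeats three nominees, and all other nominees defeat at most two if and only if the marking is good.

\head{Reduction from \CSP.}
Let $x_1,\dots,x_k$ be the variables of a normal instance. We first rewrite its constraints as inequalities. Put $s_i=2\deg(x_i)+2\le10$ and $M=\sum_is_i$. Variable~$x_i$ gets \emph{ports} $(i,1),\dots,(i,s_i)$. Each port $a=(i,h)$ has a function $\varphi_a\colon\Dom(x_i)\to\mathbb{Z}$ and a \emph{partner} port~$\bar a$, whose partner is in turn~$a$.
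\begin{itemize}
\item Ports $(i,1)$ and $(i,s_i)$ are partners, with $\varphi_{(i,1)}(z)=-z$ and $\varphi_{(i,s_i)}(z)=z$.
\item Each constraint $f_e(x_i)=x_{i'}$ uses two of the remaining ports of~$x_i$, with functions $f_e$ and~$-f_e$. Their partners are two of the remaining ports of~$x_{i'}$, with functions $z\mapsto-z$ and $z\mapsto z$, respectively.
\end{itemize}
An assignment $(z_1,\dots,z_k)$ is a solution if and only if
\begin{equation}\label{eq:ports}
\varphi_a(z_i)+\varphi_{\bar a}(z_{i'})\le0\qquad\text{for all partners } a=(i,h),\ \bar a=(i',h').
\end{equation}

\head{Candidates and parties.}
For each \emph{side} $\varepsilon\in\{1,2\}$, port $a=(i,h)$, and \emph{index} $j\in[h]$, we create a party with one candidate for each \emph{value} $z\in\Dom(x_i)$. We call these candidates \emph{agents} of~$x_i$ at \emph{level}~$h$. Thus, on each side, $x_i$ has exactly $h$ nominees at level~$h$.

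For each port $a=(i,h)$ we create a party~$L_a$ with one candidate for each number $y\in\varphi_a(\Dom(x_i))$. These candidates are \emph{links}. Finally, we add~$p$, a set $Q$ of $M$ dummies, and a set $D_i^\varepsilon$ of $s_i$ dummies for each $i$ and~$\varepsilon$. Let $D^\varepsilon=\bigcup_iD_i^\varepsilon$. Since $s_i\le10$, there are $O(k)$ parties.

\head{Preferences.}
The block $V_i^\varepsilon$ lists the agents of~$x_i$ on side~$\varepsilon$ by decreasing value. Ties are broken by decreasing level, and then by increasing index.

The block $W_a^\varepsilon$ contains the agents of port~$a$ on side~$\varepsilon$, together with $L_a$ if $\varepsilon=1$, and with $L_{\bar a}$ if $\varepsilon=2$. In this block, an agent of value~$z$ has \emph{height} $\varphi_a(z)$. Link~$y$ has height~$y$ if $\varepsilon=1$, and height~$-y$ if $\varepsilon=2$. The block is sorted by decreasing height. Among candidates of equal height, a link comes first and agents follow by increasing index; remaining ties are broken arbitrarily.

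Let $W^\varepsilon$ be the concatenation of the blocks $W^\varepsilon_{(i,h)}$ in increasing lexicographic order of~$(i,h)$, and let $U^\varepsilon$ be the list $D_k^\varepsilon,V_k^\varepsilon,D_{k-1}^\varepsilon,V_{k-1}^\varepsilon,\dots,D_1^\varepsilon,V_1^\varepsilon$. The two voters are
\begin{align*}
v_1&:\ p,\ Q,\ U^2,\ W^1,\ D^1;\\
v_2&:\ U^1,\ W^2,\ D^2,\ p,\ Q.
\end{align*}

\head{Counting victories.}
The following hold in every reduced election.
\begin{itemize}
\item Candidate $p$ defeats exactly the $M$ members of~$Q$.
\item A link can defeat only links, and a member of $Q$, $D^1$, or~$D^2$ can defeat only members of the same set. So each of these nominees defeats at most $M-1$ others.
\item An agent of port $(i,h)$ on side~$\varepsilon$ defeats the $M-h-\sum_{i'<i}s_{i'}$ nominated links in the later blocks of~$W^\varepsilon$. It also defeats the $\sum_{i'<i}s_{i'}$ dummies in $D_1^\varepsilon,\dots,D_{i-1}^\varepsilon$. This gives $M-h$ victories. The only other nominees it can defeat are agents of~$x_i$ on side~$\varepsilon$ and the link in its own block $W^\varepsilon_{(i,h)}$. We call victories over these \emph{extra}. It defeats that link exactly if it precedes the link in the block.
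\end{itemize}
Consequently, $p$ is the unique winner if and only if
\begin{equation}\label{eq:budget}
\text{every nominated agent at level $h$ has at most $h-1$ extra victories.}
\end{equation}

\head{From a solution to nominations.}
Given a solution $(z_1,\dots,z_k)$, nominate all agents of~$x_i$ with value~$z_i$, and the link $\varphi_a(z_i)$ from each $L_a$ with $a=(i,h)$. By~\eqref{eq:ports}, each nominated link is the first nominee in both of its blocks. Two nominated agents of the same variable and side but of different levels are ranked oppositely by the voters. So an agent at level~$h$ can have extra victories only over the other $h-1$ nominated agents of its port and side, and \eqref{eq:budget} holds.

\head{From nominations to a solution.}
Assume~\eqref{eq:budget}. If link $y\in L_a$ precedes an agent of value~$z$ in $W_a^1$ and an agent of value~$z'$ in $W_{\bar a}^2$, then $y\ge\varphi_a(z)$ and $-y\ge\varphi_{\bar a}(z')$. Therefore
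\begin{equation}\label{eq:link}
\varphi_a(z)+\varphi_{\bar a}(z')\le0.
\end{equation}

Fix $i$, and consider the nominated agents of~$x_i$ on side~$\varepsilon$. Let $\mathrm{lo}^\varepsilon$ be the value of the one at level~$1$, and let $\mathrm{hi}^\varepsilon$ be the largest value among those at level~$s_i$. We make three observations.
\begin{enumerate}
\item The agent at level~$1$ has no extra victory, so it follows the link in its block. It precedes the other agents under consideration in~$W^\varepsilon$, so it follows them in~$V_i^\varepsilon$. Hence all their values are at least $\mathrm{lo}^\varepsilon$.
\item An agent at a level $h<s_i$ with value above $\mathrm{hi}^\varepsilon$ would defeat all $s_i$ agents at level~$s_i$, contrary to~\eqref{eq:budget}. Hence all values are at most $\mathrm{hi}^\varepsilon$.
\item As $\varphi_{(i,s_i)}(z)=z$, both voters rank the agents at level~$s_i$ in the same way. The first of them has value $\mathrm{hi}^\varepsilon$ and defeats the other $s_i-1$. By~\eqref{eq:budget}, it follows the link in its block.
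\end{enumerate}
Applying~\eqref{eq:link} to $L_{(i,s_i)}$ and to $L_{(i,1)}$ gives $\mathrm{hi}^1\le\mathrm{lo}^2$ and $\mathrm{hi}^2\le\mathrm{lo}^1$. Thus
\[
\mathrm{lo}^1\le\mathrm{hi}^1\le\mathrm{lo}^2\le\mathrm{hi}^2\le\mathrm{lo}^1,
\]
and all nominated agents of~$x_i$, on both sides, have the same value~$z_i$.

Now, in every block $W^\varepsilon_{(i,h)}$, the nominated agent of index~$1$ defeats the other $h-1$ nominated agents of that block. By~\eqref{eq:budget}, it follows the link. So \eqref{eq:link} yields all inequalities in~\eqref{eq:ports}, and $(z_1,\dots,z_k)$ is a solution.
\end{proof}

\subsection{Three Voters}\label{sec:three}

Both reductions for case~(B) pass through the following intermediate problem.

\begin{definition}\label{def:system}
A \emph{block system} consists of a family of parties, a \emph{target} $\tau(P)\in\{2,\dots,12\}$ for each party~$P$, and two rankings of all candidates. Each ranking is cut into consecutive \emph{blocks}, and each block is the union of at most six parties. We require:
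\begin{itemize}
\item[($\ast$)] If distinct parties $P,P'$ share a block in both rankings, then $\tau(P)\ne\tau(P')$. If, moreover, some candidate of~$P$ precedes some candidate of~$P'$ in both rankings, then $\tau(P)<\tau(P')$.
\end{itemize}
Given nominations, the \emph{rank} $r_\varepsilon(P)$ is the position of the nominee of~$P$ among the nominees of its block in ranking $\varepsilon\in\{1,2\}$. The nominations are \emph{feasible} if $r_1(P)+r_2(P)\ge\tau(P)$ for every~$P$.
\end{definition}

\begin{lemma}\label{lem:system}
Given a block system, one can add a candidate~$p$ and dummies, and construct three voters, in polynomial time and so that
\begin{itemize}
\item[(i)] the number of parties grows by at most a constant factor;
\item[(ii)] no reduced election contains a unanimous pair;
\item[(iii)] $p$ is the unique Borda winner if and only if the nominations in the block system are feasible.
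\end{itemize}
\end{lemma}
\begin{proof}
Add the party $\{p\}$ with target~$3$, as a block of its own in both rankings. Call the parties obtained so far \emph{core} parties, and let $\nu$ be their number.

\head{Labelling the blocks.}
Form a simple bipartite graph by joining a block of the first ranking to a block of the second if they have a party in common. It has at most $2\nu$ vertices, at most $\nu$ edges, and maximum degree at most~$6$. We give its vertices distinct labels $\lambda(B)\in[8\nu]$ so that the sums $\lambda(B)+\lambda(B')$ over the edges $BB'$ are pairwise distinct. This can be done greedily. When a vertex is labelled, fewer than $2\nu$ labels are in use, and at most $6\nu$ labels would repeat an earlier sum. The new sums differ from each other because the labelled neighbors have distinct labels.

Let $\Lambda(P)$ be the sum of the labels of the two blocks containing~$P$, and put
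\[
S=192\nu+13,\qquad \pi(P)=S-12\Lambda(P)-\tau(P)\in[S].
\]
Targets differ by at most~$10$, so $\Lambda(P)<\Lambda(P')$ implies $\pi(P)>\pi(P')$. Distinct parties with equal~$\Lambda$ share both blocks and thus have different targets. Hence $\pi$ is injective.

\head{Preferences.}
Take sets $F_1,F_2,F_3$ of $S-\nu$ dummies each. For $h\in[3]$ we define a list~$K_h$ of the core candidates and~$F_h$. Positions in~$K_h$ are counted among nominees only.

For $h\in\{1,2\}$, arrange the blocks of ranking~$h$ by increasing label. Insert the members of~$F_h$ so that the nominees of each block~$B$ occupy consecutive positions starting at $12\lambda(B)+1$. This is possible because each block has a fixed number of nominees, at most six. In~$K_3$, list each core party~$P$ consecutively, and place the parties and the members of~$F_3$ so that the nominee of~$P$ has position~$\pi(P)$. The three positions of this nominee in $K_1,K_2,K_3$ add up to
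\begin{equation}\label{eq:sum}
S+r_1(P)+r_2(P)-\tau(P).
\end{equation}
With three further sets $Z_1,Z_2,Z_3$ of $4S$ dummies each, the voters are
\begin{align*}
v_1&:\ \ora{Z_1},\ \ora{F_3},\ K_1,\ \ola{Z_2},\ \ola{Z_3},\ \ola{F_2};\\
v_2&:\ \ora{Z_2},\ \ora{F_1},\ K_2,\ \ola{Z_3},\ \ola{Z_1},\ \ola{F_3};\\
v_3&:\ \ora{Z_3},\ \ora{F_2},\ K_3,\ \ola{Z_1},\ \ola{Z_2},\ \ola{F_1}.
\end{align*}
There are fewer than $15S$ parties, which proves~(i).

\head{No unanimous pairs.}
Suppose that $v_1$ and~$v_2$ both prefer the nominee of a core party~$P$ to that of a core party~$P'$. Then either $\Lambda(P)<\Lambda(P')$, or the two parties share both blocks and $\tau(P)<\tau(P')$ by~($\ast$). In both cases $\pi(P)>\pi(P')$, so $v_3$ disagrees.

Each set $Z_h$ or~$F_h$ is listed in both directions. The set~$Z_1$ is first in~$v_1$, and every candidate outside it precedes it in $v_2$ or in~$v_3$. The set~$F_1$ precedes the core, $F_2$, and~$F_3$ in~$v_2$, and is last in~$v_3$. By cyclic symmetry this covers all pairs and proves~(ii).

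\head{The winners.}
The Borda winners are the nominees whose three positions have the smallest sum. For a core nominee this sum is $3(5S-\nu)$ plus~\eqref{eq:sum}. For~$p$, expression~\eqref{eq:sum} equals $S-1$, so its sum is less than~$16S$.

The $i$-th member of~$Z_1$ has position~$i$ in~$v_1$, a position greater than~$8S$ in~$v_2$, and a position greater than $8S-i$ in~$v_3$. A member of~$F_1$ has positions greater than $4S$, $4S$, and~$12S$. By symmetry, all added dummies have sums greater than~$16S$. Hence $p$ is the unique winner exactly if \eqref{eq:sum} is at least~$S$ for all other core parties. This is~(iii).
\end{proof}

\begin{theorem}\label{thm:three}
In case~(B), the rule $\R_g$ is hard.
\end{theorem}
\begin{proof}
Here $n\ge3$ is odd. Add $(n-3)/2$ pairs of voters with opposite rankings to the election of Lemma~\ref{lem:system}. By~(ii), we then have $N(a,b)\in\{n^-,n^+\}$ for all distinct nominees. Since $g(n^-)<g(n^+)$, the $\R_g$-score is an increasing affine function of the Borda score in the three-voter election. It therefore suffices to reduce both problems to the existence of feasible nominations in a block system.

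\head{Reduction from \SAT.}
Every party $\{o^+,o^-\}$ gets target~$2$, which is always met. For each clause~$\kappa$, the first ranking has the block
\[
\{o^+:o\in\kappa\},\ d_\kappa,\ \{o^-:o\in\kappa\},
\]
where $d_\kappa$ is a new dummy with target~$3$. For each variable with negative occurrence~$o_0$ and positive occurrences $o_1,o_2$, the second ranking has the block
\[
o_0^-,\ \ o_1^-,d_1,o_1^+,\ \ o_2^-,d_2,o_2^+,\ \ o_0^+,
\]
where $d_1$ and $d_2$ are new dummies with targets $3$ and~$5$. If $o_2$ does not exist, we omit $o_2^-,d_2,o_2^+$. Each dummy is a block by itself in the other ranking. No two parties share both blocks, so ($\ast$) holds.

Dummy $d_\kappa$ meets its target exactly if $\kappa$ has a marked occurrence. Dummy~$d_i$ meets its target exactly if $o_0$ and~$o_i$ are not both marked. Thus the feasible nominations are the good markings.

\head{Reduction from \CSP.}
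For each variable~$x$, create two \emph{guard} parties $G_x^-$ and~$G_x^+$, each with one candidate for every value of~$x$. For each constraint~$e$, create a party~$T_e$ with one candidate for every pair of values allowed by~$e$. This gives $O(k)$ parties.

Each variable $x\in X_\varepsilon$ has two blocks. Its \emph{main} block lies in ranking~$\varepsilon$, and consists of its guards and the at most four parties~$T_e$ with $x\in e$. The candidates are sorted by increasing value of~$x$. Among equal values, $G_x^-$ comes first, then the parties~$T_e$ in a fixed order, and $G_x^+$ comes last. The \emph{auxiliary} block of~$x$ lies in the other ranking and consists of the two guards. It is sorted by decreasing value, with $G_x^-$ first among equal values.

Let $\tau(P)$ be the sum of the two ranks that $P$ would have if the order in each block were decided by these tie-breaking rules alone. Then $2\le\tau(P)\le10$, and in particular $\tau(G_x^-)=2$ and $\tau(G_x^+)=\deg(x)+4$. The constraint graph is simple, so only the two guards of a variable share both blocks. If a candidate of~$G_x^+$ preceded one of~$G_x^-$ in both, its value would be both smaller and larger. Hence ($\ast$) holds.

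Nominating according to a solution meets every target exactly. Conversely, take feasible nominations. The sum of all ranks does not depend on the nominations and equals the sum of all targets. So every target is met exactly. This forces $G_x^-$ to be first in both of its blocks, and $G_x^+$ to be last in both.

Let $z^-$ and~$z^+$ be the values of their nominees, and let $z_e$ be the value that the nominee of~$T_e$ gives to~$x$. The main block yields $z^-\le z_e\le z^+$, and the auxiliary block yields $z^-\ge z^+$. Thus all nominated pairs agree on~$x$. As this holds for every~$x$, they define a solution.
\end{proof}

\subsection{Four or More Voters}\label{sec:four}

The next lemma will also be used for Maximin.

\begin{lemma}\label{lem:digraph}
Let $r\ge4$. Let $H$ be an acyclic digraph on $C\uplus\{\delta\}$, given as the arc-disjoint union of bilevel digraphs $H_1$ and~$H_2$, and let $p\in C$ have no outgoing arc. Replace $\delta$ by a set~$D$ of $2r$ copies with the same neighbors. One can construct, in polynomial time, $r$ voters over $C\cup D$ such that
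\begin{itemize}
\item[(i)] for $b\in C$ and $a\ne b$, we have $N(b,a)=1$ if $(a,b)$ is an arc, and $N(b,a)\ge2$ otherwise;
\item[(ii)] every $d\in D$ has $N(d,d')=1$ for at least two candidates $d'\in D$;
\item[(iii)] $N(p,a)\le2$ for all $a\ne p$.
\end{itemize}
\end{lemma}
\begin{proof}
We first rank $C\cup\{\delta\}$. Observation~\ref{obs:bilevel} gives a pair of voters for each of $H_1$ and~$H_2$. The other $r-4$ voters follow a topological order of~$H$ that ends with~$p$.

If $(a,b)$ is an arc, then one pair of voters is split on $a$ and~$b$, and all other voters prefer~$a$. If $(a,b)$ is not an arc, then at least one voter in each pair prefers~$b$. At most one voter in each pair, and no other voter, prefers $p$ to a given vertex.

Now split $D$ into sets $D_1,\dots,D_r$ of size two. In the ranking of voter~$h$, replace $\delta$ by $D_h,D_{h+1},\dots,D_{h-1}$, with indices modulo~$r$. The previous paragraph gives (i) and~(iii). Only voter~$h$ ranks $D_h$ above~$D_{h-1}$, which gives~(ii).
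\end{proof}

Whenever we apply the lemma, the members of~$D$ are dummies.

\begin{theorem}\label{thm:four}
In case~(C), the rule $\R_g$ is hard.
\end{theorem}
\begin{proof}
Let $j$ be the largest integer with $g(j)<g(n)$. Then $1\le j\le n^--1$, so $r=n-2(j-1)$ is at least~$4$. We use Lemma~\ref{lem:digraph} with this~$r$, and add $j-1$ pairs of voters with opposite rankings.

Write the score of a nominee as $(t-1)g(n)-(g(n)-g(j))\rho$, and call $\rho$ its \emph{penalty}. The winners are the nominees of minimum penalty. By~(i), the penalty of a nominee in~$C$ is the number of its nominated in-neighbors, where $\delta$ counts $2r$ times. By~(ii) and the monotonicity of~$g$, every member of~$D$ has penalty at least~$2$.

\head{Reduction from \SAT.}
We follow the Maximin reduction of~\cite{SC}. Besides the occurrence parties, take a party $\{x,\bar x\}$ for every variable, a dummy for every clause, and an isolated vertex~$p$. In~$H_1$, each $o^+$ points to its clause, and $\delta$ points to all literals. In~$H_2$, each literal points to $o^+$ for each of its occurrences~$o$, and $\delta$ points to all candidates~$o^-$. Both digraphs are bilevel, and their union is acyclic.

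As $p$ has penalty~$0$, it is the unique winner exactly if every clause has a marked occurrence and the literal of every marked occurrence is nominated. This can be achieved if and only if the formula is satisfiable.

\head{Reduction from \CSP.}
For each variable~$x$, take a party~$P_x$ with a candidate $x(z)$ for every $z\in\Dom(x)$. For each constraint~$e$, take the party~$T_e$ of its allowed pairs. Add $p$ and a dummy~$q$. Since $n$ is fixed, there are $O(k)$ parties.

For $\varepsilon\in\{1,2\}$, the digraph~$H_\varepsilon$ has an arc from each $x(z)$ with $x\in X_\varepsilon$ to every candidate of a party~$T_e$ that gives value~$z$ to~$x$. It also has an arc from~$\delta$ to each $x(z)$ with $x\in X_{3-\varepsilon}$. We add $(\delta,q)$ to~$H_1$ and $(q,p)$ to~$H_2$. Each $H_\varepsilon$ is a disjoint union of stars directed away from their centers, hence bilevel, and the union is acyclic.

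Candidate~$p$ has penalty~$1$, while $q$ and the nominees of the parties~$P_x$ have penalty~$2r$. The nominee of~$T_e$ has penalty~$2$ if it agrees with the nominees of both its variables, and at most~$1$ otherwise. Hence $p$ can be made the unique winner if and only if the instance has a solution.
\end{proof}

\subsection{Upper Bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $g(1)=g(n)$. If $g$ is constant, then there is a unique winner exactly if $t=1$. Otherwise we argue as in~\cite{SC} for Copeland$^1$ with two voters. A nominee loses points only against nominees that all voters prefer to it. Unanimous preference is a strict partial order, so the winners are its maximal elements. Thus $p$ is the unique winner exactly if all voters prefer~$p$ to every other nominee. For each $p\in P^\star$, this can be tested party by party.

Now let $g(1)<g(n)$. By Theorems~\ref{thm:two}, \ref{thm:three} and~\ref{thm:four}, the rule $\R_g$ is hard. Membership in~$\NP$ is clear, so (a) follows. Together with Lemma~\ref{lem:normal}, hardness also gives a polynomial-time reduction from \CSP{} with $k$ constraints to instances with $t=O(k)$. This proves $\W$-hardness and the ``only if'' part of~(c).

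For the converse, enumerate the $(t!)^n$ ways of giving each voter a ranking of the \emph{parties}, and keep those in which $P^\star$ is the unique winner. For each of them, build a \CSP{} instance with one variable per party, whose domain is that party. Whenever $P$ immediately precedes~$P'$ in the ranking given to voter~$v$, require that $v$ prefers the nominee of~$P$ to that of~$P'$. There are $n(t-1)$ constraints, and the solutions are exactly the nominations that induce the chosen rankings. So the input is a ``yes''-instance if and only if one of these instances is solvable. This proves the ``if'' part of~(c).

Finally, for each of these instances form the $t$-partite graph on the candidates in which two candidates of different parties are adjacent if together they violate no constraint. The disjoint union of these graphs has a clique of size~$t$ exactly if the input is a ``yes''-instance. This is a parameterized reduction to \textsc{Clique}, which completes~(b).
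\end{proof}

The requirement that the winner be unique is not essential.

\begin{observation}[$\star$]\label{obs:cowinner}
Theorem~\ref{thm:main} remains true if the nominee of~$P^\star$ only has to be one of the winners.
\end{observation}

\section{Maximin voting rule}

We prove the two parts of Theorem~\ref{thm:maximin} in turn.

\subsection{A Single-Exponential Algorithm}

The algorithm of~\cite{SC} guesses, for each party, an opponent that keeps its score low. We replace these guesses by inclusion--exclusion over homomorphic images of trees, a method due to Nederlof~\cite{Ned}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:maximin}]
Assume $t\ge2$. A nominee~$p$ is the unique winner exactly if there is an $s\in[n]$ such that every other nominee~$c$ satisfies $N(p,c)\ge s$, and also $N(c,c')<s$ for some nominee $c'\ne c$. We try all $p\in P^\star$ and $s\in[n]$.

Let $H$ be the digraph whose vertices are~$p$ and the candidates $c\notin P^\star$ with $N(p,c)\ge s$. It has a loop at~$p$, and an arc $(c',c)$ whenever $c\ne p$, the two candidates belong to different parties, and $N(c,c')<s$. We must choose one vertex from each party so that every chosen vertex has a chosen in-neighbor.

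A \emph{mapped tree} is an ordered rooted tree with a map~$\psi$ from its nodes to~$V(H)$ that sends every parent--child pair to an arc. A \emph{piece} is a mapped tree with one marked node~$u$ such that $(\psi(u),\psi(\text{root}))$ is an arc. A \emph{cover} is a sequence of pieces with $t$ nodes in total whose images meet all $t$ parties.

A cover meets each party exactly once, so its image is a valid choice of nominees. Conversely, given a valid choice, keep one incoming arc at each chosen vertex, coming from a chosen vertex. Each component of the resulting digraph has exactly one cycle, possibly a loop. Deleting an arc $(u,v)$ of this cycle leaves a tree rooted at~$v$, and marking~$u$ makes it a piece. It therefore suffices to count covers.

For a family~$\mathcal{Q}$ of parties, restrict $H$ to the members of these parties. Let $a_i(v)$ be the number of mapped trees with $i$ nodes whose root is mapped to~$v$. Let $b_i(v,u)$ count such trees together with a marked node mapped to~$u$. We have $a_1(v)=1$, and $b_1(v,u)$ is $1$ if $u=v$ and $0$ otherwise. For $i\ge2$, splitting off the subtree at the last child of the root gives
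\begin{align*}
a_i(v)&=\sum_{j=1}^{i-1}\ \sum_{w:\,(v,w)\text{ is an arc}}a_{i-j}(v)\,a_j(w),\\
b_i(v,u)&=\sum_{j=1}^{i-1}\ \sum_{w:\,(v,w)\text{ is an arc}}\bigl(b_{i-j}(v,u)\,a_j(w)+a_{i-j}(v)\,b_j(w,u)\bigr).
\end{align*}
The number $d_i(\mathcal{Q})$ of sequences of pieces with $i$ nodes in total satisfies
\[
d_0(\mathcal{Q})=1,\qquad d_i(\mathcal{Q})=\sum_{j=1}^{i}d_{i-j}(\mathcal{Q})\sum_{\text{arcs }(u,v)}b_j(v,u).
\]
All these numbers have $O(t\log m)$ bits, so $d_t(\mathcal{Q})$ can be computed in polynomial time. By inclusion--exclusion, the number of covers is $\sum_{\mathcal{Q}}(-1)^{t-|\mathcal{Q}|}d_t(\mathcal{Q})$. We evaluate its $2^t$ terms one at a time.
\end{proof}

\subsection{A Matching Lower Bound}

We compare values bit by bit, using a number of parties that is logarithmic in the input size for fixed~$k$. For other running-time bounds derived from $\FPT\ne\W$ by such encodings, see Molter~\cite{Molter}.

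\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:maximin}]
Let $I$ be a normal \CSP{} instance with $k$ variables, and write all its values with $\ell=O(\log|I|)$ bits. Take the parties~$P_x$ from the proof of Theorem~\ref{thm:four} and an isolated vertex~$p$. For every constraint $e=xy$ with $x\in X_1$, every $i\in[\ell]$, and every $\beta\in\{0,1\}$, create a \emph{test} party $T_{e,i,\beta}$. It contains one isolated vertex, and one new out-neighbor of each of the following candidates:
\begin{itemize}
\item each $x(z)$ such that the $i$-th bit of $f_e(z)$ is~$\beta$;
\item each $y(z')$ such that the $i$-th bit of $z'$ is not~$\beta$.
\end{itemize}
These arcs form~$H_1$. In~$H_2$, vertex~$\delta$ points to all members of the parties~$P_x$. Apply Lemma~\ref{lem:digraph} with $r=n$.

By (i) and~(iii), the Maximin score of~$p$ is~$2$. By (i) and~(ii), $p$ is therefore the unique winner exactly if the nominee of every test party has a nominated in-neighbor. Suppose that $x(z)$ and~$y(z')$ are nominated. Then $T_{e,i,0}$ and $T_{e,i,1}$ both have a member with a nominated in-neighbor if and only if $f_e(z)$ and~$z'$ agree in bit~$i$. Hence $p$ can be made the unique winner if and only if $I$ has a solution.

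We have $t\le\gamma k\log_2|I|$ for a constant~$\gamma$. Suppose that an algorithm runs in time $2^{t/\iota(t)}m^{O(1)}$, and let $t_0(k)$ be the least positive integer with $\iota(t_0(k))\ge k$. If $t\ge t_0(k)$, then $2^{t/\iota(t)}\le|I|^\gamma$. Otherwise $2^{t/\iota(t)}$ is bounded by a computable function of~$k$. By Lemma~\ref{lem:normal}, \CSP{} is then fixed-parameter tractable in the number of constraints, so $\FPT=\W$.
\end{proof}

\section{Conclusions and future research}

For a pairwise scoring rule and a fixed number of voters, the comparison of $g(1)$ with $g(n)$ decides both the classical and the parameterized complexity of \PP. Unless $\FPT=\W$, having few parties makes none of the $\NP$-complete cases fixed-parameter tractable. This separates these rules from Maximin, and from Schulze with three voters.

Two quantitative questions are not answered here. Theorem~\ref{thm:main}(c) ties the best exponent of~$m$ to that of \CSP, but it does not determine how this exponent grows with~$t$. For Maximin, we have not shown that the base~$2$ is optimal.

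\appendix
\section{Deferred proofs}

\subsection{Proof of Lemma~\ref{lem:normal}}

If some domain or some list of allowed pairs is empty, output a fixed unsatisfiable normal instance: two variables with one value each, which force different values on a third variable.

Otherwise, let $X_1$ contain one variable for each original constraint, whose domain is the set of pairs that the constraint allows. Consider an original variable~$u$ that occurs in constraints $e_1,\dots,e_s$ with $s\ge2$. Put variables $y_1,\dots,y_{s-1}$ with domain $\Dom(u)$ into~$X_2$. Require that $y_i$ equals the $u$-coordinate of~$e_i$, and that it equals the $u$-coordinate of~$e_{i+1}$.

The new constraints can be satisfied exactly if the chosen pairs agree on every original variable, so the two instances are equivalent. The constraint graph is simple and bipartite, with degrees at most~$4$ in~$X_1$ and equal to~$2$ in~$X_2$. Moreover, $|X_1|=k$ and $|X_2|\le2k$. Numbering the elements of each domain makes the instance normal. \qed

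\subsection{Proof of Observation~\ref{obs:cowinner}}

Let $g(1)=g(n)$. If $g$ is constant, then every nominee wins. Otherwise $p$ is a winner exactly if no nominee is unanimously preferred to it, which can again be tested party by party.

Let $g(1)<g(n)$. In the upper bounds, we now keep all rankings of the parties in which $P^\star$ is a winner. In the reductions, we weaken~$p$ by one unit as follows.
\begin{itemize}
\item In both reductions of Theorem~\ref{thm:two}, delete one of the dummies defeated by~$p$.
\item In Lemma~\ref{lem:system}, give $\{p\}$ target~$2$. Then \eqref{eq:sum} equals~$S$ for~$p$, and its position sum is still less than~$16S$.
\item In both reductions of Theorem~\ref{thm:four}, add a dummy~$q'$, with the arc $(\delta,q')$ in~$H_1$ and the arc $(q',p)$ in~$H_2$. Both digraphs remain bilevel, and the penalty of~$p$ grows by one.
\end{itemize}
In each case, the condition that characterized when $p$ is the unique winner now characterizes when $p$ is a winner. \qed

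\end{document}
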